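\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Zone}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sys}{sys}

\title{\sc minimal surfaces in\\ compressible homotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Schoen--Yau and Sacks--Uhlenbeck, a map from a closed surface to a closed Riemannian manifold that kills no essential simple loop has the same action on $\pi_1$ as a branched minimal immersion. We extend this existence theory to maps that do kill simple loops. The killed loops span a subcomplex of the curve complex. Whenever this subcomplex is not contractible, we realise the action on $\pi_1$ by a connected minimal surface, possibly with nodes, whose Morse index is controlled by the connectivity of the subcomplex. The target is arbitrary.
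\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed oriented surface of genus $\gamma\geq2$ and $(N,G)$ is a closed Riemannian manifold, with no restriction on its dimension or curvature. We study the energy
$$E(u,g)=\frac12\int_M|du|_g^2\,d\mu_g$$
as a function of both a map $u:M\to N$ and a hyperbolic metric $g$. At a critical point, $u$ is weakly conformal and harmonic, and hence is constant or a branched minimal immersion \cite{GOR}. The basic existence problem is to find such a map with a prescribed action on $\pi_1$, where actions are always understood up to conjugation.

Say that $u_0:M\to N$ \emph{kills} a loop if the image of the loop is null-homotopic. If $u_0$ kills no essential simple loop, then the problem was solved by Schoen and Yau \cite{SY} and by Sacks and Uhlenbeck \cite{SU2}. The Teichm\"uller harmonic map flow of Rupflin and Topping \cite{RT}, which is a gradient flow of $E$, also finds a solution in this case.

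If simple loops are killed, the domain can degenerate. Rupflin, Topping and Zhu \cite{RTZ} proved that when the flow degenerates at infinite time, each component of its limit is a branched minimal immersion or a constant. However, the collars between the components can converge to curves rather than to points \cite{HRT}. These curves may carry some or all of the topology of $u_0$, and there are homotopy classes in which no flow could avoid this.

In this paper we give a purely topological condition under which the whole action on $\pi_1$ is carried by a minimal surface, with no connecting curves.

\begin{defn}
The \emph{compression complex} $\K(u_0)$ has as vertices the isotopy classes of essential simple closed curves killed by $u_0$. A set of vertices spans a simplex if the curves can be drawn disjointly.
\end{defn}

A \emph{nodal surface} $\hat\Si$ is obtained from $M$ by collapsing finitely many (possibly no) disjoint simple closed curves to points, the nodes. Separating the two sides of each node gives its \emph{components}, which are closed surfaces and which we equip with complex structures. A \emph{nodal minimal surface} is a \emph{continuous} map $\hat\Si\to N$ that is a branched minimal immersion or a constant on each component. Its \emph{Morse index} is that of the second variation of area on normal vector fields along the nonconstant components, supported away from the nodes and branch points.

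As usual, `$(-1)$-connected' means nonempty, and the empty complex is not contractible.

\begin{thm}\label{thm:main}
Let $u_0:M\to N$ be continuous, and let $k\geq0$ be such that $\K(u_0)$ is not $(k-1)$-connected. Then there exist a nodal surface $\hat\Si$, with collapsing map $q:M\to\hat\Si$, and a map $u_\infty:\hat\Si\to N$ with the following properties.
\begin{enumerate}
\item The map $u_\infty$ is a nodal minimal surface.
\item The maps $u_\infty\circ q$ and $u_0$ have the same action on $\pi_1$. In particular they are homotopic if $\pi_2(N)=0$.
\item The Morse index of $u_\infty$ is at most $k$.
\end{enumerate}
\end{thm}

Since $\dim\K(u_0)\leq3\gamma-4$, the theorem applies with $k=3\gamma-3$ whenever $\K(u_0)$ is not contractible. The case $k=0$ is the classical one.

The first consequence concerns classes that are highly compressible.

\begin{cor}\label{cor:finite}
Suppose that the kernel of $(u_0)_*:\pi_1(M)\to\pi_1(N)$ has finite orbit under the mapping class group. Then the action of $u_0$ on $\pi_1$ is realised by a nodal minimal surface of index at most $3\gamma-3$. This applies to every map $u_0$ if $\pi_1(N)$ is finite. It also applies if $N$ is the torus $T^{2\gamma}$, with any metric, and $u_0$ is an isomorphism on $H_1$.
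\end{cor}

In genus two and negative curvature, the nodes can be removed. We identify two handlebodies bounded by $M$ if they have the same meridians.

\begin{cor}\label{cor:two}
Suppose that $N$ has negative sectional curvature, that $\gamma=2$, and that the image of $(u_0)_*$ is not cyclic. Unless $u_0$ extends over exactly one handlebody, it is homotopic to a branched minimal immersion of $M$ of index at most one.
\end{cor}

The theorem can also be read backwards, so that a shortage of minimal surfaces gives topological information.

\begin{cor}\label{cor:top}
\begin{enumerate}
\item[(i)] If $N$ has negative sectional curvature, then up to diffeomorphisms of $M$ there are only finitely many homotopy classes of maps $M\to N$ whose compression complex is not contractible.
\item[(ii)] The essential simple closed curves in the kernel of any nontrivial homomorphism from $\pi_1(M)$ to a free group span a contractible complex.
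\end{enumerate}
\end{cor}

Part (i) extends the familiar finiteness of incompressible classes, cf.\ \cite[\S8.8]{Th}. Part (ii) contains McCullough's theorem \cite{Mc} that the disc complex of a handlebody is contractible. The proof of (ii) also shows that the hypothesis on $\K(u_0)$ in Theorem \ref{thm:main} cannot be dropped. We do not claim a converse for a given metric $G$, nor that nodes can be avoided in general.

The hypothesis is modelled on Bachman's topological index \cite{Ba}, which is defined for an embedded surface in a three-manifold by means of compressing discs. He conjectured that it bounds the Morse index of an isotopic minimal surface; for index one see \cite{PR,KLS}. Theorem \ref{thm:main} is a counterpart for maps, in any codimension. Min-max theories for surfaces of higher genus in arbitrary codimension are due to Zhou \cite{Zhou}, Rivi\`ere \cite{Ri} and Pigati--Rivi\`ere \cite{PRi}; see also the recent \cite{HC}. These theories allow the surface to fall into pieces and do not prescribe its action on $\pi_1$.

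The proof uses the functional behind the flow rather than the flow itself. We subtract from $E$ a term that \emph{rewards} the pinching of killed curves. In Section \ref{sec:proof} we show that the topology of $\K(u_0)$ forces the modified functional to have critical points. The sign of the reward determines the sign of the principal part of their Hopf differentials on every collar. In Section \ref{sec:hopf} we show that this sign makes the Hopf differentials exponentially small, and makes the images of all necks shrink to points. The known results that we use are stated in the appendix.

\section{Hopf differentials of balanced pairs on degenerating surfaces}\label{sec:hopf}

Embed $N$ isometrically in some $\R^K$, with nearest point projection $\pi$. A \emph{pair} $p=(u,g)$ consists of a smooth map $u:M\to N$ and a smooth hyperbolic metric $g$. A \emph{variation} $\xi=(v,h)$ consists of a smooth function $v:M\to\R^K$ and a smooth symmetric $2$-tensor $h$. For small $\xi$, we evaluate a function of pairs at $p+\xi$ by evaluating it at the pair formed by $\pi(u+v)$ and the hyperbolic metric conformal to $g+h$. The differential $d$ and Hessian $d^2$ are taken with respect to $\xi$ at $\xi=0$. The \emph{index} of a critical point is the largest dimension of a space of variations on which the Hessian is negative definite.

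We write $\ell_\si$ for the length of the geodesic in an isotopy class $\si$ of essential simple closed curves, and $\sys(g)=\min_\si\ell_\si$. A tensor is \emph{TT} if it is trace-free and divergence-free, that is, the real part of a holomorphic quadratic differential. We have
\begin{equation}\label{eq:grads}
dE(0,h)=-\tfrac12\langle T,h\rangle_{L^2},\qquad d\ell_\si(h)=\langle\nabla\ell_\si,h\rangle_{L^2},
\end{equation}
where $\nabla\ell_\si$ is TT, and $T=u^*G-\frac12|du|^2g$ is half the real part of the Hopf differential. If $u$ is harmonic then $T$ is TT. Fix a small constant $\ep_*>0$ as in Appendix \ref{app:lengths}.

\begin{defn}
Let $0<\ep\leq\ep_*$. A pair is \emph{$\ep$-balanced} if it is a critical point of
$$L=E+\sum_\si b_\si\ell_\si$$
for some constants $b_\si\geq0$, where the sum is over its geodesics of length at most $\ep$. Its index is its index as a critical point of $L$.
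\end{defn}

By \eqref{eq:grads}, this means that $u$ is harmonic and
\begin{equation}\label{eq:balance}
T=2\sum_\si b_\si\nabla\ell_\si.
\end{equation}
The aim of this section is the following compactness result.

\begin{prop}\label{prop:compact}
Let $(u_i,g_i)$ be $\ep_i$-balanced pairs of bounded energy, with $\ep_i\to0$. After passing to a subsequence, there are a nodal minimal surface $u_\infty:\hat\Si\to N$ and collapsing maps $q_i:M\to\hat\Si$ such that
$$\sup_M|u_i-u_\infty\circ q_i|\to0\qquad\text{and}\qquad E(u_i,g_i)\to\Area(u_\infty).$$
If each $(u_i,g_i)$ has index at most $k$, then so does $u_\infty$.
\end{prop}

\subsection{Analysis on collar regions}

The collar around a geodesic $\si$ of length $\ell\leq\ep_*$ is a cylinder $(-X,X)\times S^1$, with $X\geq1/\ell$, carrying a metric $\rho^2(s)(ds^2+d\theta^2)$ with $\rho(0)=\ell/2\pi$. If $S$ is a TT tensor, then by holomorphicity $I=\int_{\{s\}\times S^1}S_{\theta\theta}\,d\theta$ is independent of $s$, and
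\begin{equation}\label{eq:dl}
d\ell_\si(S)=\frac12\int_{\{0\}\times S^1}\rho^{-1}S_{\theta\theta}\,d\theta=\frac{\pi I}{\ell}.
\end{equation}
In particular, for a harmonic map $u$ the number
\begin{equation}\label{eq:beta}
\beta_\si=\int_{\{s\}\times S^1}\big(|u_\theta|^2-|u_s|^2\big)\,d\theta
\end{equation}
is independent of $s$, and $d\ell_\si(T)=\pi\beta_\si/2\ell$. Up to a constant factor, $\beta_\si$ is the real part of the coefficient of the principal part of the Hopf differential, in the terminology of \cite{RTZ}.

For later use we record a localised substitute for $-\nabla\ell_\si$. Fix a nonnegative bump function on $[-1,1]$, let $\chi$ be the multiple of it for which $2\int\rho^{-2}\chi\,ds=\pi/\ell$, and put $h_\si=\chi(s)(ds^2-d\theta^2)$. For every TT tensor $S$,
$$\langle S,h_\si\rangle_{L^2}=-2I\int\rho^{-2}\chi\,ds=-d\ell_\si(S).$$
Taking $S=\nabla\ell_{\si'}$ and using Proposition \ref{prop:riera}, we find
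\begin{equation}\label{eq:test}
d\ell_\si(h_\si)\leq-c_0\ell_\si,\qquad d\ell_{\si'}(h_\si)\leq0\quad\text{whenever }\ell_{\si'}\leq\ep_*.
\end{equation}
The $C^3$ norm of $h_\si$ is bounded in terms of a lower bound for $\ell_\si$ alone.

\begin{lemma}\label{lemma:key}
For every $\La$ there are $C,c>0$, depending only on $\La$, $\gamma$ and $N$, such that every $\ep$-balanced pair with $E\leq\La$ satisfies
\begin{enumerate}
\item[(i)] $0\leq\beta_\si\leq Ce^{-c/\ell_\si}$ for every $\si$ with $\ell_\si\leq\ep_*$;
\item[(ii)] $\norm{T}_{L^2}^2+\sum_\si b_\si\leq Ce^{-c/\ep}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_\si=0$ if $\ell_\si>\ep$. Geodesics of length at most $\ep_*$ are disjoint, so \eqref{eq:balance} and Proposition \ref{prop:riera} give
\begin{equation}\label{eq:sign}
\frac{\pi\beta_\si}{2\ell_\si}=d\ell_\si(T)=2\sum_{\si'}b_{\si'}\langle\nabla\ell_{\si'},\nabla\ell_\si\rangle_{L^2}\geq2c_0b_\si\ell_\si\geq0.
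\end{equation}

For the upper bound, let $\eta_0$ be as in Lemma \ref{lemma:angular} and fix an integer $m>\La/\eta_0$. Cut the collar into $m$ cylinders of equal length. One of them has energy less than $\eta_0$, and its length is at least $2/(m\ell_\si)$. If $\ell_\si$ is small, Lemma \ref{lemma:angular} shows that on its central circle
$$\beta_\si\leq\int|u_\theta|^2\,d\theta\leq Ce^{-1/(m\ell_\si)}.$$
If $\ell_\si$ is not small, the bound $\beta_\si\leq\La/X$ suffices. This proves (i).

By \eqref{eq:sign} we have $b_\si\leq C\beta_\si\ell_\si^{-2}$, and hence
$$\norm{T}^2_{L^2}=2\sum_\si b_\si\,d\ell_\si(T)\leq C\sum_{\ell_\si\leq\ep}\beta_\si^2\ell_\si^{-3}.$$
There are at most $3\gamma-3$ terms, so (ii) follows from (i) after reducing $c$.
\end{proof}

\subsection{Convergence without necks}

\begin{proof} (Proposition \ref{prop:compact}.)
Apply the decomposition of Proposition \ref{prop:decomp}, whose notation we use. It provides a harmonic map $u_\infty$ on a closed Riemann surface $\overline\Si$.

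On a component that is a sphere, $u_\infty$ is weakly conformal because there are no nonzero holomorphic quadratic differentials. On any other component the metrics $f_i^*g_i$ converge locally, so $u_\infty$ is weakly conformal by Lemma \ref{lemma:key} (ii).

Now consider one of the necks $[-T_i,T_i]\times S^1$. We claim that on each of its circles
\begin{equation}\label{eq:radial}
\int|(u_i)_s|^2\,d\theta\leq\int|(u_i)_\theta|^2\,d\theta.
\end{equation}
If the neck is a subcylinder of a collar, this is Lemma \ref{lemma:key} (i). If it is a round annulus centred at the origin of a conformal disc, then the Hopf differential is $\varphi\,dz^2$ with $\varphi$ holomorphic on the disc. Thus $z^2\varphi$ has mean zero on each circle, and equality holds in \eqref{eq:radial}.

Given $0<\eta\leq\eta_0$, for $R$ large and then $i$ large we may apply Lemma \ref{lemma:angular} with $T_i-R$ as the half-length. By \eqref{eq:radial}, its bound on the angular energy is a bound on the full energy, and so
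$$|du_i|\leq C\sqrt\eta\,e^{(|s|-T_i+R)/2}\qquad\text{for }|s|\leq T_i-R.$$
On this shortened neck, $u_i$ therefore has oscillation at most $C\sqrt\eta$ and energy at most $C\eta$. Outside the shortened necks the convergence is smooth.

Letting $i\to\infty$, $R\to\infty$ and $\eta\to0$ in turn, we see that $u_\infty(p_j^-)=u_\infty(p_j^+)$ for each $j$. Hence $u_\infty$ is a nodal minimal surface, defined on the surface $\hat\Si$ obtained by identifying these pairs of points. The same limit shows that the energies converge to $E(u_\infty)=\Area(u_\infty)$, and that $u_i-u_\infty\circ q_i\to0$ uniformly, where $q_i$ is the continuous extension of $f_i^{-1}$.

It remains to bound the index. Suppose that the second variation of area of $u_\infty$ is negative definite on a $(k+1)$-dimensional space $V$ of normal fields. These are supported in a compact set $Q\subset\Si$ on which $u_\infty$ is an immersion. Near $Q$ put $\bar g=u_\infty^*G$, and for $v\in V$ put
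$$u^t=\pi(u_\infty+tv),\qquad h_v=\tfrac{d}{dt}\big|_{t=0}(u^t)^*G.$$
The eigenvalues $\mu_1,\mu_2$ of $(u^t)^*G$ relative to $\bar g+th_v$ are $1+O(t^2)$. Therefore, over $Q$,
$$E(u^t,\bar g+th_v)-\Area(u^t)=\tfrac12\int(\sqrt{\mu_1}-\sqrt{\mu_2})^2=O(t^4),$$
and $v\mapsto d^2E(v,h_v)$ is negative definite on $V$.

Since the complex structures converge, near $Q$ we can write $f_i^*g_i=\lambda_i\bar g_i$ with $\lambda_i>0$ and $\bar g_i\to\bar g$ smoothly. Let $\xi_i(v)$ be the push-forward by $f_i$ of $(v,\lambda_ih_v)$. By conformal invariance, $d^2E(\xi_i(v))\to d^2E(v,h_v)$. The tensor part of $\xi_i(v)$ is bounded in $L^\infty(M,g_i)$, so Lemmas \ref{lemma:bers} and \ref{lemma:key} give
$$\sum_\si b_\si\big|d^2\ell_\si(\xi_i(v))\big|\leq C\sum_\si b_\si\ell_\si\to0.$$
Hence $(u_i,g_i)$ has index at least $k+1$ for large $i$.
\end{proof}

\section{Existence in the general compressible case}\label{sec:proof}

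We now construct balanced pairs. To gain compactness we use the perturbed energies of Sacks and Uhlenbeck \cite{SU1},
$$E_\al(u,g)=\frac12\int_M\big[(1+|du|_g^2)^\al-1\big]d\mu_g\ \geq\ E(u,g),$$
with $1<\al\leq\frac32$ close enough to $1$ for Proposition \ref{prop:SU} to apply.

Fix $\La>0$. If $E(u,g)\leq\La+2$, then the collar around a geodesic of length $\ell\leq\ep_*$ contains a circle whose image has length at most $\sqrt{2\pi(\La+2)\ell}$. We always take $0<\ep<\ep_*$ so small that
\begin{equation}\label{eq:killed}
E(u,g)\leq\La+2\ \text{ and }\ \ell_\si\leq\ep\quad\Longrightarrow\quad u\text{ kills }\si.
\end{equation}

Choose a smooth concave function $\phi$ with $\phi(t)=t$ for $t\leq\La+1$ and $\phi$ constant on $[\La+2,\infty)$. Choose a smooth convex function $\psi:(0,\infty)\to[0,\infty)$ that vanishes precisely on $[\ep,\infty)$ and tends to $\infty$ at $0$. Thus $\phi'\geq0\geq\psi'$. Define
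$$F(u,g)=\phi\big(E_\al(u,g)\big)-\sum_{u\text{ kills }\si}\psi(\ell_\si).$$
This functional is invariant under diffeomorphisms of $M$, and the sum has at most $3\gamma-3$ nonzero terms.

Let $\Zone$ be the set of pairs with $-2\leq F\leq\La$. Since $\phi\leq\La+2$, there is $\ep_1\in(0,\ep)$, independent of $\al$, such that on $\Zone$ every killed curve has length at least $\ep_1$. By \eqref{eq:killed},
\begin{equation}\label{eq:thick}
(u,g)\in\Zone\ \text{ and }\ E_\al(u,g)\leq\La+2\quad\Longrightarrow\quad\sys(g)\geq\ep_1.
\end{equation}
We measure variations at $p=(u,g)$ by
$$\norm{(v,h)}=\norm{v}_{L^\infty}+\norm{dv}_{L^{2\al}(M,g)}+\norm{h}_{C^3(M,g)}.$$

\subsection{Deforming families of pairs}

In this subsection $\La$, $\ep$ and $\al$ are fixed, and constants may depend on them. A \emph{family} of pairs is always continuous in the $C^\infty$ topology.

\begin{lemma}\label{lemma:taylor}
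There are $B,r>0$ such that for every $p\in\Zone$ we have $\norm{dF_p}+\norm{d^2F_p}\leq B$ and
$$\big|F(p+\xi)-F(p)-dF_p(\xi)-\tfrac12d^2F_p(\xi,\xi)\big|\leq B\norm{\xi}^{2\al}\qquad\text{for }\norm\xi\leq r.$$
\end{lemma}

\begin{proof}
For the terms $\psi(\ell_\si)$ this follows from Lemma \ref{lemma:bers}, because killed curves have length at least $\ep_1$. Consider the term $\phi(E_\al)$.

If $\sys(g)<\ep_1/2$, then the shortest curve is not killed. For $r$ small it remains shorter than $\ep$ at $p+\xi$. By \eqref{eq:killed}, $\phi(E_\al)$ is then constant on the ball $\norm\xi\leq r$.

Otherwise $g$ lies, modulo diffeomorphisms, in a $C^\infty$-compact set. The hyperbolic metric conformal to $g+h$ is $e^{2w}(g+h)$. By the implicit function theorem, $h\mapsto w$ is smooth from $C^3$ to $C^2$, with derivatives bounded uniformly on a uniform ball. Also $d(\pi(u+v))=du+O(|v||du|+|dv|)$, so $1+E_\al$ changes by at most a bounded factor on a uniform ball.

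Consequently either $\phi(E_\al)$ is constant on this ball or $E_\al$ is uniformly bounded there. In the latter case the estimates follow from H\"older's inequality, since the Hessian of $x\mapsto(1+|x|^2)^\al$ is globally H\"older continuous with exponent $2\al-2$.
\end{proof}

The same computation shows that $F$ extends to a $C^2$ function on an open subset of $W^{1,2\al}(M,\R^K)\times C^3$.

\begin{lemma}\label{lemma:PS}
Suppose that $F$ has no critical point in $\Zone$ with $\phi'(E_\al)>0$ and index at most $k$. Then there is $\delta>0$ such that each $p\in\Zone$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $\norm{dF_p}\geq\delta$;
\item[(b)] $d^2F_p(\xi,\xi)\leq-\delta\norm\xi^2$ on some $(k+1)$-dimensional space of variations.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p_n=(u_n,g_n)\in\Zone$ satisfies neither condition with $\delta=1/n$. For a killed curve $\si$ with $\ell_\si\leq\ep$, test $dF$ with $(0,h_\si)$. Where $\phi'(E_\al)\neq0$, the quantity $dE_\al(0,h_\si)$ is uniformly bounded, by \eqref{eq:thick}. So \eqref{eq:test} gives
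\begin{equation}\label{eq:multiplier}
c_0\ep_1|\psi'(\ell_\si)|\leq C\phi'(E_\al)+C/n.
\end{equation}

Suppose that $\phi'(E_\al(p_n))\to0$ along a subsequence. Then $\phi(E_\al(p_n))\geq\La+1$ eventually, while by convexity $\psi(\ell_\si)\leq\ep|\psi'(\ell_\si)|\to0$ for all killed $\si$. This contradicts $F(p_n)\leq\La$.

Hence $\phi'(E_\al(p_n))$ is eventually bounded away from zero. In particular $E_\al(p_n)\leq\La+2$ and $\sys(g_n)\geq\ep_1$. After passing to a subsequence and pulling back by diffeomorphisms, $g_n\to g$ smoothly. Then $u_n$ is a Palais--Smale sequence for $E_\al(\cdot,g)$, and by Proposition \ref{prop:SU} it subconverges in $W^{1,2\al}$ to a smooth map $u$.

Since $F$ is $C^2$, the pair $(u,g)\in\Zone$ is a critical point with $\phi'(E_\al)>0$. Its index is at most $k$, as otherwise (b) would hold at $p_n$ with a fixed $\delta$ for large $n$. This contradicts the hypothesis.
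\end{proof}

The next lemma is a version of the principle that a $k$-parameter family can be pushed past critical points of index greater than $k$, cf.\ \cite{LS,FG}.

\begin{lemma}\label{lemma:deform}
Assume the hypothesis of Lemma \ref{lemma:PS}. Let $(p_y)_{y\in D^k}$ be a family with $F(p_y)\leq\La$ on $D^k$ and $F(p_y)<-2$ on $\partial D^k$. Then it is homotopic, relative to $\partial D^k$, to a family on which $F<0$.
\end{lemma}

\begin{proof}
For $s>0$ and $p\in\Zone$ put
$$Q_p(\xi)=s^{-1}dF_p(\xi)+\tfrac12d^2F_p(\xi,\xi).$$
All maps into the space of variations below are continuous and have finite-dimensional range.

\emph{Claim.} For all $A,R\geq1$ there is $R'\geq R$ such that the following holds for all sufficiently small $s$, all $p\in\Zone$ and all $0\leq j\leq k$. Any map $f:\partial D^j\to\{Q_p<-A,\ \norm\xi\leq R\}$ extends to a map $D^j\to\{Q_p<-A,\ \norm\xi\leq R'\}$.

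To prove this, put $m=\norm{dF_p}/s$ and $m_0=13BR+2A$.

Suppose first that $m\geq m_0$. Choose a unit variation $\zeta$ with $s^{-1}dF_p(\zeta)\leq-m/2$. On the ball of radius $5R$, the derivative of $Q_p$ in the direction $\zeta$ is at most $-m/2+5BR<0$. Moreover, for $\norm\xi\leq R$,
$$Q_p(\xi+4R\zeta)\leq-mR+\tfrac{25}2BR^2<-A.$$
So we may translate $f$ continuously by $4R\zeta$, and then cone it off inside the translated ball.

Suppose next that $m<m_0$. For $s\leq\delta/m_0$, alternative (b) of Lemma \ref{lemma:PS} holds with some space $V$, and $Q_p$ is strictly concave on each coset of $V$. Define $a(\xi)\in V$ by requiring that $\xi-a(\xi)$ maximise $Q_p$ on $\xi+V$. Then $a$ is affine, $\norm{a(\xi)}\leq(m_0+B\norm\xi)/\delta$, and
\begin{equation}\label{eq:concave}
Q_p(\xi-a(\xi)+\omega)=Q_p(\xi-a(\xi))+\tfrac12d^2F_p(\omega,\omega)\qquad\text{for }\omega\in V.
\end{equation}
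Hence there is $R''>(m_0+BR)/\delta$, depending only on $A,R,B,\delta$, such that \eqref{eq:concave} is less than $-A$ whenever $\norm\xi\leq R$ and $\norm\omega=R''$.

Extend $f$ to a map $\bar f$ from $D^j$ to the ball of radius $R$. As $\dim V>j$, we can approximate $a\circ\bar f$ uniformly by a nowhere vanishing map $\tilde a:D^j\to V$. For a close approximation, $\norm{\tilde a}<R''$, and the straight homotopy from $f$ to $f-a\circ f+\tilde a$ stays in $\{Q_p<-A\}$. The map $\bar f-a\circ\bar f+\tilde a$ then takes values in this set on a collar of $\partial D^j$.

Choose a continuous function $\tau$ with $1\leq\tau\leq R''/\norm{\tilde a}$, equal to $1$ on $\partial D^j$ and to $R''/\norm{\tilde a}$ outside the collar. By \eqref{eq:concave}, the map $\bar f-a\circ\bar f+\tau\tilde a$ takes values in $\{Q_p<-A\}$ on all of $D^j$. Together with the straight homotopy, it gives the required extension. The claim is proved.

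Define $R_{-1}=1$ and, for $0\leq j\leq k$,
$$A_j=2(k-j)+2,\qquad R_j=2R'(A_j,2R_{j-1}).$$
Fix $s$ so small that these $k+1$ instances of the claim apply and that
$$sR_k\leq r,\qquad B(sR_k)^{2\al}\leq s^2/2,\qquad |F(p+\xi)-F(p)|\leq\tfrac14\ \text{ for }p\in\Zone,\ \norm\xi\leq sR_k.$$
This choice does not depend on the family.

Triangulate $D^k$ finely, and let $Y$ be the union of the closed simplices meeting $\{y:F(p_y)\geq-1\}$. We may assume that $p_y\in\Zone$ on $Y$. Since $F$ is $C^2$, we may also assume that, as $y$ varies over any simplex of $Y$, the norms at $p_y$ vary by a factor of at most $2$, and $Q_{p_y}$ varies by at most $1$ on variations of norm at most $2R_k$.

Using the claim at one point of each simplex, we construct variations $\xi_y$ inductively over the skeleta of $Y$, so that on the $j$-skeleton
$$\norm{\xi_y}\leq R_j,\qquad Q_{p_y}(\xi_y)<-A_j+1.$$
In the end $Q_{p_y}(\xi_y)<-1$ on $Y$, and Lemma \ref{lemma:taylor} gives $F(p_y+s\xi_y)\leq F(p_y)-s^2/2$.

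Let $\kappa:D^k\to[0,1]$ be continuous, equal to $1$ where $F(p_y)\geq-\frac12$ and to $0$ where $F(p_y)\leq-1$. Replace $p_y$ by the pair associated with $p_y+s\kappa(y)\xi_y$. The boundary values are unchanged, and the new maximum of $F$ is at most
$$\max\big\{\max_yF(p_y)-s^2/2,\ -\tfrac14\big\}.$$
Finitely many repetitions complete the proof.
\end{proof}

\subsection{Removing the perturbation}

\begin{lemma}\label{lemma:alpha}
Fix $\La$ and $\ep$. Suppose that for a sequence $\al\downarrow1$, the functional $F$ has a critical point $(u_\al,g_\al)\in\Zone$ with $\phi'(E_\al)>0$ and index at most $k$. Then there is an $\ep$-balanced pair $(u,g)$ of energy at most $\La+2$ and index at most $k$ such that, for infinitely many $\al$, the maps $u$ and $u_\al$ have the same action on $\pi_1$ up to a diffeomorphism of $M$.
\end{lemma}

\begin{proof}
Put $b^\al_\si=-\psi'(\ell_\si)/\phi'(E_\al)\geq0$. By \eqref{eq:killed}, this is nonzero only for killed curves. Then $(u_\al,g_\al)$ is a critical point of $L_\al=E_\al+\sum b_\si^\al\ell_\si$. Because $\phi$ is concave and $\psi$ is convex, at this point
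$$d^2F=\phi'\,d^2L_\al+\phi''(dE_\al)^2-\sum_\si\psi''(d\ell_\si)^2\leq\phi'\,d^2L_\al.$$
So $L_\al$ has index at most $k$ there.

By \eqref{eq:thick} and Proposition \ref{prop:SU}, after passing to a subsequence and pulling back by diffeomorphisms, $g_\al\to g$ smoothly and $u_\al\to u$ in $C^1_{loc}(M\setminus S)$. Here $S$ is finite and $u$ is smooth and harmonic, with energy at most $\La+2$. Generators of $\pi_1(M)$ can be chosen to avoid $S$, so the actions on $\pi_1$ eventually agree.

\emph{First variation.} Write $a=|du_\al|^2_{g_\al}$. As $u_\al$ is critical for $E_\al(\cdot,g_\al)$, its stress-energy tensor
$$T_\al=\al(1+a)^{\al-1}u_\al^*G-\tfrac12\big[(1+a)^\al-1\big]g_\al$$
is divergence-free. It is bounded in $L^1$. Its trace is $t(a)$, where
$$t(x)=\al x(1+x)^{\al-1}-(1+x)^\al+1,\qquad t'(x)=\al(\al-1)x(1+x)^{\al-2}.$$
It follows that
\begin{equation}\label{eq:trace}
0\leq t(x)+xt'(x)\leq C(\al-1)(1+x)^\al.
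\end{equation}
Hence a subsequence of $T_\al$ converges weakly, as measures, to a trace-free and divergence-free tensor. By Weyl's lemma the limit is smooth. It agrees with $T=u^*G-\frac12|du|^2g$ away from $S$, and therefore everywhere. Thus $dE_\al(0,h)\to dE(0,h)$ for each smooth $h$.

Testing the equation $dL_\al=0$ with $(0,h_\si)$ and using \eqref{eq:test} shows that the $b_\si^\al$ are bounded. Only finitely many curves are involved, so along a subsequence $b_\si^\al\to b_\si\geq0$, with $b_\si=0$ unless $\ell_\si(g)\leq\ep$. Therefore $(u,g)$ is a critical point of $L=E+\sum b_\si\ell_\si$.

\emph{Second variation.} Suppose that $d^2L$ is negative definite on a $(k+1)$-dimensional space of variations. Multiply these by logarithmic cut-off functions that vanish near $S$ and converge to $1$ boundedly, almost everywhere, and in $H^1$. The form $d^2E$ is continuous on $H^1\times L^2$, and $d^2\ell_\si$ converges by Lemma \ref{lemma:bers}. We may therefore assume that all the variations vanish on a neighbourhood $U$ of $S$.

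We claim that $d^2E_\al(\xi,\xi)\to d^2E(\xi,\xi)$ for each such $\xi=(v,h)$. Over $M\setminus U$ this follows from $C^1$ convergence. On $U$, the hyperbolic metric conformal to $g_\al+sh$ is $\mu_sg_\al$, where $\mu_0=1$ and the first two $s$-derivatives of $\mu_s$ are uniformly bounded. The integrand of $2E_\al$ there, with respect to $d\mu_{g_\al}$, is $J(\mu_s)$, where
$$J(\mu)=\mu(1+a/\mu)^\al-\mu,\qquad J'(1)=-t(a),\qquad J''(1)=at'(a).$$
By \eqref{eq:trace}, the contribution of $U$ to $d^2E_\al$ tends to zero. Its contribution to $d^2E$ is zero by conformal invariance, which proves the claim.

It follows that $L_\al$ has index at least $k+1$ for $\al$ close to $1$, a contradiction.
\end{proof}

Lemmas \ref{lemma:PS} and \ref{lemma:deform} remain true, with the same proofs, if we restrict throughout to maps with a given action on $\pi_1$ up to diffeomorphisms of $M$. We use them in that form.

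\subsection{Proof of the main theorem}

The passage from short geodesics to the curve complex in Step 3 below is the one used by Harvey \cite{Ha} and Ivanov \cite{Iv} for the thin part of Teichm\"uller space.

\begin{proof} (Theorem \ref{thm:main}.)
We may assume that $u_0$ is smooth. Choose a map $z:\partial D^k\to\K(u_0)$ that does not extend over $D^k$. For $k=0$ this is the empty map, and $D^0$ is a point. The image of $z$ lies in a finite subcomplex. Let $z_\si$ be the barycentric coordinates of $z$, indexed by the vertices $\si$ of this subcomplex, and extend them to $D^k$ by $z_\si(ty)=tz_\si(y)$ for $0\leq t\leq1$.

\emph{Step 1: a family of uniformly bounded energy.}
Fix a hyperbolic metric $g_0$. Around the geodesic representing each of the finitely many vertices $\si$, choose an annulus $A_\si$ so thin that disjoint curves have disjoint annuli.

Since $u_0$ kills $\si$, there is a smooth homotopy $u^\si_t$, $0\leq t\leq1$, starting at $u_0$ and supported in $A_\si$, such that for $t\geq\frac12$ the map $u_t^\si$ is constant on a fixed essential subannulus $B_\si$. Let $(x,\theta)$ be conformal cylindrical coordinates on $B_\si$, and let $\chi_\si(x)$ be a nonnegative bump function there.

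Put $a_0=1/(3\gamma)$ and $t_\si(y)=\min\{1,z_\si(y)/a_0\}$. For each $y$, the curves with $t_\si(y)>0$ are disjoint. Let $u_y$ equal $u^\si_{t_\si(y)}$ on their annuli, and $u_0$ elsewhere. For $\lambda>0$, let $g_y$ be the hyperbolic metric conformal to
$$g_0+\lambda\sum_\si\big(2t_\si(y)-1\big)_+\,\chi_\si\,dx^2.$$
The conformal structure is changed only where $u_y$ is constant. So there is $\La$, \emph{independent of $\lambda$}, with
$$E(u_y,g_y)=E(u_y,g_0)\leq\La-1\qquad\text{for all }y\in D^k.$$
On the other hand, the modulus of $B_\si$ tends to infinity with $\lambda$, and hence $\ell_\si(g_y)\to0$, uniformly on the set where $z_\si(y)\geq a_0$.

\emph{Step 2: the choice of parameters.}
With this $\La$, take any $\ep$ satisfying \eqref{eq:killed}, and choose $\phi$ and $\psi$. Take $\lambda$ so large that
\begin{equation}\label{eq:short}
\psi(\ell_\si(g_y))>\La+2\qquad\text{whenever }z_\si(y)\geq a_0.
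\end{equation}
For all $\al$ close enough to $1$ we have $E_\al(u_y,g_y)\leq\La$ on $D^k$, and so $F\leq\La$ on the family.

At a point of $\partial D^k$, at most $3\gamma-3$ of the $z_\si$ are nonzero and their sum is $1$, so one of them exceeds $a_0$. Thus $F<-2$ on $\partial D^k$.

\emph{Step 3: the obstruction.}
Suppose that our family were homotopic, relative to $\partial D^k$, to a family $(u'_y,g'_y)$ on which $F<0$. Each $u'_y$ kills the same curves as $u_0$. Since $\phi(E_\al)\geq0$, at least one of these curves has $\psi(\ell_\si(g'_y))>0$, and all such curves are disjoint. Therefore
$$\nu(y)=\frac{\sum\psi(\ell_\si(g_y'))\,\si}{\sum\psi(\ell_\si(g'_y))},$$
with sums over all killed curves, defines a continuous map $\nu:D^k\to\K(u_0)$.

On $\partial D^k$ consider also
$$\tilde z(y)=\frac{\sum(z_\si(y)-a_0)_+\,\si}{\sum(z_\si(y)-a_0)_+}.$$
The point $\tilde z(y)$ lies in a common simplex with $z(y)$. By \eqref{eq:short}, it also lies in a common simplex with $\nu(y)$. Straight line homotopies now show that $z$ is homotopic to $\nu|_{\partial D^k}$. So $z$ extends over $D^k$, contrary to its choice.

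\emph{Step 4: conclusion.}
By Step 3 and Lemma \ref{lemma:deform}, for each $\al$ close to $1$ the functional $F$ has a critical point in $\Zone$ with $\phi'(E_\al)>0$ and index at most $k$, whose map has the action of $u_0$ on $\pi_1$ up to a diffeomorphism of $M$.

Lemma \ref{lemma:alpha} then gives an $\ep$-balanced pair of energy at most $\La+2$ and index at most $k$. After pulling back by a diffeomorphism, its map has the same action on $\pi_1$ as $u_0$.

Since $\La$ is independent of $\ep$, we can do this for a sequence $\ep_i\to0$ and apply Proposition \ref{prop:compact} to the resulting pairs $(u_i,g_i)$. For large $i$ the maps $u_i$ and $u_\infty\circ q_i$ are uniformly close, and hence homotopic. We take $q=q_i$.
\end{proof}

\subsection{Applications}

\begin{proof} (Corollary \ref{cor:finite}.)
Some torsion-free subgroup $\Gamma$ of finite index in the mapping class group preserves the kernel. It acts with finitely many orbits of simplices on the barycentric subdivision of $\K(u_0)$.

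The stabiliser of a simplex has finite index in the stabiliser of a nonempty multicurve. It is therefore virtually an extension of a finite index subgroup of a product of mapping class groups by a nontrivial free abelian group of twists. So it has Euler characteristic zero.

If $\K(u_0)$ were contractible, then $\chi(\Gamma)$ would be the alternating sum of these Euler characteristics \cite[IX.7.3]{Br}, and so would vanish. But by Harer and Zagier \cite{HZ}, the mapping class group has Euler characteristic $\zeta(1-2\gamma)/(2-2\gamma)\neq0$. Hence Theorem \ref{thm:main} applies.

For the last two assertions, note that $\pi_1(M)$ has finitely many subgroups of any given finite index, and that its commutator subgroup is characteristic.
\end{proof}

If $N$ has sectional curvature at most $-\kappa<0$, then the Gauss equation and the Gauss--Bonnet formula show that a closed branched minimal immersion of genus $\gamma'$ satisfies
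\begin{equation}\label{eq:GB}
0<\kappa\Area\leq4\pi(\gamma'-1).
\end{equation}

\begin{proof} (Corollary \ref{cor:two}.)
Let $\si$ be a killed curve. Compressing $M$ along $\si$ leaves one or two tori, and $(u_0)_*$ factors through $\Z^2*\Z$ or $\Z^2*\Z^2$ respectively. By Preissmann's theorem each $\Z^2$ has trivial or infinite cyclic image. It cannot be trivial, as the image of $(u_0)_*$ is not cyclic. So exactly one slope on each torus is killed. It follows that there is exactly one handlebody $H(\si)$ which has $\si$ as a meridian and over which $u_0$ extends.

A killed curve $\si'$ disjoint from $\si$ lies in one of the tori, where it is trivial or has the killed slope. So it is a meridian of $H(\si)$, and $H(\si')=H(\si)$. Thus $H$ is constant on each component of $\K(u_0)$. Every handlebody over which $u_0$ extends is a value of $H$. Under our hypothesis, $\K(u_0)$ is therefore empty or disconnected.

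Apply Theorem \ref{thm:main} with $k=1$. The resulting map is nonconstant, so by \eqref{eq:GB} it has a nonconstant component of genus two. The other components form trees of spheres, on which the map is constant, and can be discarded.
\end{proof}

\begin{proof} (Corollary \ref{cor:top}.)
(i) By \eqref{eq:GB}, every nodal minimal surface obtained from $M$ has area at most $A=4\pi(\gamma-1)/\kappa$. Consider a class whose compression complex is not contractible. By Step 4 above and the convergence of energies in Proposition \ref{prop:compact}, it contains $\ep$-balanced pairs of energy at most $A+1$ for arbitrarily small $\ep$.

If there were infinitely many inequivalent such classes, we could choose such a pair in the $i$-th class with $\ep\leq1/i$. By Proposition \ref{prop:compact}, infinitely many of the maps would be homotopic to $u_\infty\circ q_i$ for a single $u_\infty$. The collapsing maps $q_i$ agree up to homotopy and diffeomorphisms of $M$, so this is a contradiction.

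(ii) Realise the image of the homomorphism as a subgroup of infinite index in $\pi_1(N)$, where $N$ is a closed hyperbolic surface. A nodal minimal surface inducing the homomorphism would lift to the corresponding noncompact cover. On each component the lift is holomorphic or antiholomorphic, and hence constant. As $\hat\Si$ is connected, the homomorphism would be trivial. So no such surface exists, and by Theorem \ref{thm:main} the complex is contractible.
\end{proof}

\appendix

\section{Hyperbolic surfaces and harmonic maps}

\subsection{Collars and length functions}\label{app:lengths}

By the Collar Lemma (see \cite[Appendix A]{RTZ}), a simple closed geodesic of length $\ell$ has a neighbourhood isometric to $(-X,X)\times S^1$ with the metric $\rho^2(ds^2+d\theta^2)$, where
$$\rho(s)=\frac{\ell}{2\pi\cos(\ell s/2\pi)},\qquad X=\frac{2\pi}\ell\Big(\frac\pi2-\arctan\sinh\frac\ell2\Big).$$
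We fix $\ep_*>0$ so small that simple closed geodesics of length at most $\ep_*$ are disjoint and satisfy $X\geq1/\ell\geq2$. There are at most $3\gamma-3$ of them.

By Mumford's theorem \cite{Mu}, hyperbolic metrics with systole bounded below form a $C^\infty$-precompact set modulo diffeomorphisms.

The following is immediate from Riera's formula for the Weil--Petersson pairing of gradients of length functions.

\begin{prop}[\cite{Rie}]\label{prop:riera}
There is a universal $c_0>0$ such that $\norm{\nabla\ell_\si}^2_{L^2}\geq c_0\ell_\si$ for every simple closed geodesic $\si$. If $\si$ and $\si'$ are disjoint, then $\langle\nabla\ell_\si,\nabla\ell_{\si'}\rangle_{L^2}\geq0$.
\end{prop}

\begin{lemma}\label{lemma:bers}
There are universal constants $c,C_j>0$ such that, for $\norm h_{L^\infty(M,g)}\leq1$ and $|t|\leq c$,
$$\big|\partial_t^j\ell_\si(g+th)\big|\leq C_j\,\ell_\si(g),\qquad j\geq0.$$
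If $h_n\to h$ boundedly and almost everywhere, then the corresponding derivatives at $t=0$ converge.
\end{lemma}

\begin{proof}
The Beltrami coefficient of $g+th$ and its complex conjugate are given pointwise by power series in $t$. Both extend holomorphically to a disc $|t|<2c$ in $\mathbb C$, with modulus at most $\frac12$. Simultaneous uniformisation \cite{Be} gives a holomorphic family of quasi-Fuchsian groups. The complex length of $\si$ is then a holomorphic extension of $\ell_\si(g+th)$ with positive real part, and the bounds are Carath\'eodory's inequalities.

Normalised solutions of the Beltrami equation converge when the coefficients converge boundedly almost everywhere \cite{AB}. So the holomorphic extensions for $h_n$ converge pointwise, and Vitali's theorem gives the last assertion.
\end{proof}

\subsection{Harmonic maps on degenerating surfaces}

The next lemma combines $\ep$-regularity \cite{SU1} with the standard decay of angular energy, see \cite{Pa,Zhu}. Norms are taken in the flat metric.

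\begin{lemma}\label{lemma:angular}
There are $\eta_0,C>0$, depending only on $N$, with the following property. Let $u$ be harmonic on $[-Y-2,Y+2]\times S^1$, with energy at most $\eta\leq\eta_0$ on each subcylinder of length $2$. Then for $|s|\leq Y+1$,
$$\sup_{\{s\}\times S^1}|du|^2\leq CE\big(u;[s-1,s+1]\times S^1\big),\qquad\int_{\{s\}\times S^1}|u_\theta|^2\,d\theta\leq C\eta\,e^{|s|-Y}.$$
\end{lemma}

Deligne--Mumford compactness, together with the extraction of all bubbles including those on collars, gives the following decomposition \cite{Pa,CT,Zhu}. It says nothing about the lengths of the necks.

\begin{prop}\label{prop:decomp}
Let $u_i:(M,g_i)\to N$ be harmonic maps of bounded energy, with $g_i$ hyperbolic. After passing to a subsequence, there exist
\begin{itemize}
\item a closed, possibly disconnected, Riemann surface $\overline\Si$ with distinct points $p_1^\pm,\dots,p_m^\pm$, where $m\geq0$, and a smooth harmonic map $u_\infty:\overline\Si\to N$;
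\item disjoint simple closed curves $c_i^1,\dots,c_i^m$ in $M$, and diffeomorphisms $f_i$ from $\Si=\overline\Si\setminus\{p_j^\pm\}$ to $M\setminus\bigcup_jc_i^j$, under which $p_j^\pm$ correspond to the two sides of $c_i^j$,
\end{itemize}
such that the following hold.
\begin{enumerate}
\item[(i)] The pulled-back complex structures converge to that of $\Si$, and $u_i\circ f_i\to u_\infty$, smoothly locally on $\Si$. On components of positive genus, $f_i^*g_i$ converges smoothly locally to a Riemannian metric.
\item[(ii)] Each $c_i^j$ is the central circle of a conformal cylinder $[-T_i^j,T_i^j]\times S^1$, called a neck, with $T_i^j\to\infty$. The neck is either a subcylinder of the collar of a geodesic whose length tends to zero, or a round annulus in a conformal disc in $M$.
\item[(iii)] For each large $R$, the preimage under $f_i$ of the complement of the shortened necks $\{|s|<T_i^j-R\}$ converges to a compact subset of $\Si$. These subsets exhaust $\Si$ as $R\to\infty$.
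\item[(iv)] On each neck,
$$\lim_{R\to\infty}\limsup_{i\to\infty}\sup_{|s|\leq T_i^j-R}E\big(u_i;[s-1,s+1]\times S^1\big)=0.$$
\end{enumerate}
\end{prop}

\subsection{The Sacks--Uhlenbeck energies}

\begin{prop}[\cite{SU1}]\label{prop:SU}
\begin{enumerate}
\item[(i)] For $\al>1$ and a fixed metric $g$, the functional $E_\al(\cdot,g)$ is $C^2$ on $W^{1,2\al}(M,N)$ and satisfies the Palais--Smale condition. For $\al$ close to $1$, its critical points are smooth.
\item[(ii)] Let $\al\downarrow1$, let $g_\al\to g$ smoothly, and let $u_\al$ be critical points of $E_\al(\cdot,g_\al)$ with $E_\al$ bounded. Then a subsequence converges in $C^1_{loc}$, away from a finite set, to a smooth harmonic map on $(M,g)$.
\end{enumerate}
\end{prop}

Part (ii) is stated in \cite{SU1} for a fixed metric. It rests on local estimates that are uniform under smooth convergence of the metric.

\end{document}
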